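# The Exact Spanning Ratio of Yao Graphs with 4m+2 Cones

Claude

*Autonomous unpublished manuscript*

## Abstract

The Yao graph $Y_k$ joins each point of a planar set to a nearest point in each of $k$ cones of angle $\theta=2\pi/k$. We determine its worst-case spanning ratio exactly for all sufficiently large $k\equiv2\pmod4$. The ratio is $1+\mu+\mu^2$, where $\mu=2\sin(\phi/2)$ and $\sin(\theta+\phi)=2\sin\phi$. The lower bound holds for every such $k\ge10$, and it exceeds the spanning ratio of the $\Theta$-graph with the same number of cones.

For large $k\equiv0\pmod4$ we prove the opposite inequality, and we determine the spanning ratio of $Y_k$ up to $O(\theta^3)$. This decides, for all large even $k$, which of the two graphs is the better spanner. It also shows that adding two cones can make a Yao graph worse.

## 1 Introduction

A graph on a finite set of points in the plane, with edges weighted by length, is a *$t$-spanner* if any two points $v,w$ are joined by a path of length at most $t|vw|$. The least such $t$ is its *spanning ratio*. The book [11] surveys the subject.

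Two of the oldest constructions divide the plane around each point into $k$ cones of angle $\theta=2\pi/k$ and keep one edge per cone. The *Yao graph* $Y_k$ [8, 12] keeps an edge to a nearest point. The *$\Theta$-graph* $\Theta_k$ [6, 9] measures nearness by projection onto the bisector of the cone. We write $\rho(Y_k)$ and $\rho(\Theta_k)$ for the suprema of their spanning ratios over all point sets, and we put $s=2\sin(\theta/2)$.

Althöfer et al. [1] showed that Yao graphs with many cones are spanners. For even $k>6$, the best published upper bound is [3]
$$\rho(Y_k)\le \frac1{1-s}=1+\theta+\theta^2+O(\theta^3).$$
Barba et al. [2] improved this for odd $k$ and proved that $Y_k$ is a spanner exactly when $k\ge4$. The bound for $Y_4$ was later lowered in [7]. Barba et al. also proved, for $m\ge1$,
$$\rho(Y_{4m+2})\ge1+s,\qquad \rho(Y_{4m+4})\ge1+s\bigl(1+\tan(\theta/2)\bigr).$$
More is known about $\Theta$-graphs. Bose et al. [5] proved, for $m\ge1$,
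$$\rho(\Theta_{4m+2})=1+s,\qquad \rho(\Theta_{4m+4})\ge1+2\tan(\theta/2)+2\tan^2(\theta/2).$$
Exact values are rare, and a recent list of the known ones [4] contains no Yao graph.

Barba et al. showed that $\rho(Y_5)<\rho(\Theta_5)$ and asked which graph is better for other $k$. They expected the upper bound for even $k$ to be improvable, and they conjectured that $\rho(Y_6)=\rho(\Theta_6)=2$.

We determine $\rho(Y_{4m+2})$ exactly for all large $m$. Its value is
$$1+\theta+\theta^2-\tfrac{25}{24}\theta^3+O(\theta^4),$$
so in this family the classical upper bound is correct to second order. We also show that $\rho(Y_{4m+2})>\rho(\Theta_{4m+2})$ for every $m\ge2$. Thus the analogue of the conjecture on $Y_6$ fails for every other member of its family. For large $m$, we prove that $\rho(Y_{4m+4})<\rho(\Theta_{4m+4})$.

Our upper bounds examine a pair of points that attains the spanning ratio. Such a pair forces several edges to end near corners of their sectors, and we analyze the resulting rigid configuration directly. Lemma 1 is a quantitative form of the standard inductive step [2, 3]. Lemma 2 is related to the paths along an empty region used by Bose et al. [5] and by Li and Zhan [10]. The division by residues modulo 4, and the placement of points in corners to remove edges, come from [2, 5].

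We close this section with some notation. Throughout, $k$ is even. We identify the plane with $\mathbb C$ and write $x_q,y_q$ for the coordinates of $q$. For an interval $I$ of angles, $q+I$ is the cone with apex $q$ and directions in $I$. The cones of $q$ are $q+[j\theta,(j+1)\theta)$. We write $q\to q'$ if $q$ selects $q'$ in one of its cones, with ties broken arbitrarily. The length of a shortest path in the undirected graph is $p(v,w)$. All asymptotic notation refers to $k\to\infty$, with constants independent of the point set.

## 2 Extremal pairs and walks

In the upper bound proofs, $k$ is large and $S$ is a fixed point set whose Yao graph has spanning ratio $\tau\ge1+\theta$. Since $\tau\le1/(1-s)$, the number $\beta=1-\tau(1-s)$ is nonnegative and $O(\theta^2)$.

A tiny counterclockwise rotation of $S$ preserves the graph. We may therefore assume that no two points span a line parallel to a cone boundary. We may then apply any isometry that preserves the set of boundary directions. As $k$ is even, this includes reflection in a point.

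The *deficit* of a pair is $D(v,w)=\tau|vw|-p(v,w)\ge0$. The *loss* of an edge $v\to v'$ with respect to $w$ is $L=\tau|vw|-|vv'|-\tau|v'w|$. By the triangle inequality,
$$D(v,w)\ge L+D(v',w).\tag{1}$$

**Lemma 1.** *Let $|vw|=1$, $r=|vv'|\le1+O(\theta^4)$ and $\gamma=\angle v'vw\le\theta+O(\theta^4)$.*

*(a) If $r\le1/2$, then $L\ge\theta r/2$.*

*(b) If $r>1/2$ and $L\le\delta$, where $0\le\delta=O(\theta^2)$, then $1-r$ and $\theta-\gamma$ are $O(\delta+\beta+\theta^4)$.*

*Proof.* Put $\sigma=2\sin(\gamma/2)$, so that $|v'w|^2=(1-r)^2+r\sigma^2$. If $r\le1/2$, then $|v'w|\le1-r+r\sigma^2$. Hence $L\ge r(\tau-1-\tau\sigma^2)\ge\theta r/2$.

For (b), expanding gives
$$L\,(\tau-r+\tau|v'w|)=r\Bigl[(\tau^2-1)(1-r)+(\tau-1+\tau\sigma)\bigl(\tau(s-\sigma)-\beta\bigr)\Bigr].$$
The left side is at most $\delta\cdot O(|1-r|+\theta)$. Both $\tau^2-1$ and $\tau-1+\tau\sigma$ have order $\theta$. Both $1-r$ and $s-\sigma$ are at least $-O(\theta^4)$. Dividing by $\theta$ and using $\delta=o(\theta)$ proves the claim. ∎

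Next we define a *walk* between two points of $S$. It has a left pointer $v$ and a right pointer $w$, and it repeats the following rule.

- If $w\in v+(0,\theta)$, move $v$ along its edge in that cone.
- If $v\in w+(\pi-\theta,\pi)$, move $w$ along its edge in that cone.
- Otherwise stop.

Only the lower pointer moves, and it drifts upward. The distance between the pointers decreases, so the walk ends. By symmetry, we can run a walk along any boundary direction, drifting toward either side.

**Lemma 2.** *Consider the walk that starts at $v$ and $w$, where $x_v<x_w$.*

*(a) A pointer that advances by $\Delta x$ and rises by $\Delta y$ travels at most $\Delta x+\theta\Delta y$.*

*(b) A new position higher than both current pointers lies horizontally between them.*

*(c) If all positions lie in a horizontal strip of width $H$, and the final pointers differ in height by $\Lambda$, then*
$$p(v,w)\le x_w-x_v+\Lambda+O(\theta H).$$

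*Proof.* Part (a) holds for each edge, since its angle with the horizontal is less than $\theta$. Part (b) holds because no edge is longer than the current distance between the pointers.

For (c), let $X$ be the $x$-coordinate of the final right pointer minus that of the final left pointer. The stopping rule gives $X\le\Lambda/\tan\theta$. The bound on the length of the last edge gives $X\ge-\theta H$. The edges of the walk have total length at most $x_w-x_v-X+2\theta H$, and the final pointers are joined by a path of length at most $\tau\sqrt{X^2+\Lambda^2}$.

The function $\tau\sqrt{X^2+\Lambda^2}-X$ is convex in $X$. Since $\tau\le1+\theta+O(\theta^2)$, it is at most $\Lambda+O(\theta H)$ at both ends of the range of $X$. ∎

Now fix a pair $a,b$ with $D(a,b)=0$. We may assume that $a=0$ and $b=e^{i\phi}$, with $\theta/2\le\phi<\theta$. Let $a\to c$ be the edge in the cone containing $b$, and put $r=|c|$. Let $r'$ be the length of the edge that $b$ selects in the cone containing $a$. By (1) and Lemma 1,
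$$1-r,\quad 1-r',\quad \theta-\phi,\quad \arg c\quad\text{are all } O(\beta+\theta^4).\tag{2}$$

These two cones cover the strip $0<y<y_b$. Hence, for every $q\in S$ in this strip,
$$|q|\ge r\quad\text{or}\quad\bigl(\arg q>\theta\ \text{ and }\ |qb|\ge r'\bigr).\tag{3}$$
In particular, $|q|\ge r$ for all points of $S$ in the strip within distance $1/2$ of $b$.

## 3 Spanning ratio of $Y_{4m+2}$

In this section $k\equiv2\pmod4$, so the vertical direction bisects a cone. Define $\phi_k\in(0,\theta)$, $\mu$ and $V_k$ by
$$\sin(\theta+\phi_k)=2\sin\phi_k,\qquad \mu=2\sin(\phi_k/2),\qquad V_k=1+\mu+\mu^2 .$$
Equivalently,
$$e^{i\phi_k}=t\,(2-e^{-i\theta}),\qquad\text{where } t=(5-4\cos\theta)^{-1/2}=(1+2s^2)^{-1/2}.\tag{4}$$
It follows that $\sin\phi_k=t\sin\theta$, that $t=1-\theta^2+O(\theta^4)$, and that $\phi_k=\theta-\theta^3+O(\theta^5)$.

**Theorem 3.** *For all sufficiently large $k\equiv2\pmod4$, we have $\rho(Y_k)=V_k$.*

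We prove the upper bound first. The lower bound is Theorem 5.

*Proof of the upper bound.* Suppose that $\tau>V_k$. Then $\beta=O(\theta^3)$, so (2) gives $c=1+O(\theta^3)$ and $\phi=\theta-O(\theta^3)$. We will show that $\phi>\phi_k$, and then that this is impossible.

**Locating a second edge.** We have $D(c,b)\le\tau|cb|-(\tau-r)=O(\theta^3)$. Place pointers $c_1$ at $c$ and $b_1$ at $b$. Call an edge of one pointer *short* if it lies in the cone containing the other pointer and has length at most $|b_1c_1|/2$. As long as a pointer has a short edge, move it along that edge.

By (1) and Lemma 1(a), these moves have total length $O(\theta^2)$. A move of length $\ell$ turns the segment $c_1b_1$ by $O(\ell)$. So the direction of $b_1-c_1$ remains $\pi/2+\theta/2+O(\theta^2)$, and every move is within $2\theta$ of vertical.

When the process stops, Lemma 1(b) applies to the edges of both pointers, with $\delta=O(\theta^2)$ after scaling. Each edge has length $(1-O(\theta^2))|b_1c_1|$ and makes an angle $\theta-O(\theta^2)$ with $b_1c_1$. The direction $\pi/2+\theta/2$ is a cone boundary, so there are two cases.

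If $b_1\in c_1+(\pi/2+\theta/2,\ \pi/2+3\theta/2)$, then $c_1$ selects a point $q$ in direction $\pi/2+3\theta/2+O(\theta^2)$. This point is lower than $b_1$ and satisfies $|q|=1-\theta^2+O(\theta^3)<r$. That contradicts (3).

Hence $b_1$ lies in the vertical cone of $c_1$, and $b_1\to u$ for a point $u=c_1-\theta^2+O(\theta^3)$. Since $|u|<r$, (3) forces $y_u<0$. Therefore
$$H:=y_{c_1}-y_u=O(\theta^3),\qquad u=1-\theta^2+O(\theta^3),\qquad p(u,b)\le\theta+O(\theta^3).\tag{5}$$

**A path through $c$ and $u$.** We claim that the walk between $u$ and $c$ never rises above $c$. Suppose that $v\to q$ is its first step with $y_q>y_c$. Then $0<x_v<x_c$ and $y_v<y_c$, so $y_v<0$ by (3). Also $x_q<x_c$ by Lemma 2(b). From $|vq|\le|vc|$ we get
$$|q|^2-|c|^2\le2\langle v,q-c\rangle<0,$$
contrary to (3). Lemma 2(c) now gives $p(u,c)\le x_c-x_u+2H$.

Put $y=y_{b_1}$ and $W=r-\sqrt{r^2-y^2}$. Since $|b_1|\ge r$, we have $x_{b_1}\ge r-W$. Let $w_1=x_{c_1}-x_{b_1}$ and $w_2=x_{b_1}-x_u$. Both equal $\theta^2/2+O(\theta^3)$. The moves of $c_1$ are nearly vertical, so $w_1\le W+3\theta H$.

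The inequality $|b_1u|\le|b_1c_1|$ gives $w_1^2-w_2^2\ge H(2y-y_u-y_{c_1})$. Hence $w_2\le w_1-H/\theta$, and we obtain
$$x_c-x_u\le2W+3\theta H-H/\theta,\qquad |ub_1|\le\sqrt{W^2+y^2}+3\theta H.$$
Follow the path from $a$ through $c$, $u$ and $b_1$ to $b$. The terms in $H$ have a nonpositive sum, so
$$\tau\le F(r,y)+\frac{y_b-y}{\cos2\theta},\qquad\text{where } F(r,y)=r+2W+\sqrt{W^2+y^2}.$$
In the relevant range, $\partial F/\partial r=1+O(\theta^2)$ and $\partial F/\partial y=1+2\theta+O(\theta^2)$. Therefore
$$\tau\le F(1,\sin\phi)-(1-r)\bigl(1-O(\theta^2)\bigr).$$
The function $F(1,\sin\phi)=1+2(1-\cos\phi)+2\sin(\phi/2)$ equals $V_k$ at $\phi_k$ and has derivative $1+O(\theta)$. Since $\tau>V_k$ and $\phi<\theta$, we conclude that
$$\phi>\phi_k,\qquad 1-r\le\theta^3+O(\theta^4),\qquad 1-r'\le\theta^3+O(\theta^4).\tag{6}$$
The last bound follows from the symmetry $q\mapsto b-q$, which exchanges $a$ and $b$.

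**Bridges.** A *bridge* is a pair $(g,h)$ of points of $S$ with $y_g<0$, $y_h>y_b$ and $h\in g+(\pi-\theta,\pi)$. The symmetry maps bridges to bridges, with the two points exchanged. The next lemma says that only a bridge can prevent a shortcut from $u$ to $a$. Its proof is in Section 5.1.

**Lemma 4.** *Let $w\in S$ satisfy $y_w<0$ and $w=1-\theta^2+O(\theta^3)$. Then there is a bridge $(g,h)$ with $x_g>0$ and $|gh|\le|g|\le|w|$.*

Let $R=1-\theta^2+O(\theta^3)$ be the larger of $|u|$ and its counterpart under the symmetry. Consider the bridges that satisfy one of the two conditions
$$x_g>0\ \text{ and }\ |gh|\le|g|\le R,\qquad\qquad x_h<x_b\ \text{ and }\ |gh|\le|hb|\le R.$$
Lemma 4, applied to $u$, provides one. Choose a shortest such bridge $(g,h)$. By symmetry, assume that it satisfies the first condition.

We first locate this bridge. By (6),
$$|gh|\sin\theta>y_h-y_g>\sin\phi>t\sin\theta.$$
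So both $|gh|$ and $|g|$ lie in $(t,R]$, and both $|y_g|$ and $y_h-y_b$ are $O(\theta^4)$. It follows that $x_g-x_h=1-\tfrac32\theta^2+O(\theta^3)$, and hence
$$g=1-\theta^2+O(\theta^3),\qquad b-h=1-\theta^2+O(\theta^3).$$

Write the arguments of $g$, $b-h$ and $g-h$ as $-\alpha_1$, $-\alpha_2$ and $-\alpha_3$. Each $\alpha_j$ lies in $(0,\theta)$. Multiply the identity $b=g+(b-h)-(g-h)$ by $e^{-i\phi_k}$ and take imaginary parts:
$$
\begin{aligned}
0<\sin(\phi-\phi_k)&=|gh|\sin(\phi_k+\alpha_3)-|g|\sin(\phi_k+\alpha_1)-|hb|\sin(\phi_k+\alpha_2)\\
&\le\bigl(2|gh|-|g|-|hb|\bigr)\sin\phi_k .
\end{aligned}
$$
The last step uses the defining equation $\sin(\phi_k+\theta)=2\sin\phi_k$. Since $|g|\ge|gh|$, we get $|hb|<|gh|$.

The symmetric form of Lemma 4 applies to $h$. It gives a bridge that satisfies the second condition and has length at most $|hb|<|gh|$. This contradicts the choice of $(g,h)$. ∎

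We now construct twelve points that attain this bound in the limit.

**Theorem 5.** *For every $k\equiv2\pmod4$ with $k\ge10$, we have $\rho(Y_k)\ge V_k>\rho(\Theta_k)$.*

*Proof.* From (4) we get $\cos\phi_k=(3t^2+1)/(4t)$, and so
$$\mu^2=\frac{(1-t)(3t-1)}{2t}<1-t.\tag{7}$$
For $k\ge10$ we have $t\ge0.7529$, and therefore $\mu\le0.4545$. These bounds give $1/\mu-1>1.2>2t/(3t-1)$. By (7), this means $\mu-\mu^2>1-t$, that is,
$$t+2\mu>V_k.\tag{8}$$
Using $s^2=(t^{-2}-1)/2$, they also give
$$\frac{s^2}{\mu^2}=1+\frac{2(1+3t)}{(3t-1)^2}\,\mu^2\le1+4.2\mu^2<(1+\mu)^2 .$$
Hence $V_k>1+s=\rho(\Theta_k)$.

**The construction.** Take $\omega$ slightly smaller than $\theta$. While describing the points, let $t$ and $\mu$ have the values obtained with $\omega$ in place of $\theta$. Put $b=t(2-e^{-i\omega})$, so that $|b|=1$ and $x_b=1-\mu^2/2$. For $0<\eta\ll\delta\ll\theta-\omega$, let
$$a=0,\qquad c=1-\delta,\qquad g=-\mu^2+3\delta,$$
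$$u=1-\mu^2+2\delta-2i\eta,\qquad w=t-\delta-i\eta,\qquad f=(t-2\delta)e^{-i\omega}.$$
The point set consists of these six points and their images $q'=b-q$. In particular, $a'=b$.

In each row of the following table, the last point lies in the same cone of the source as the targets and is strictly closer.

| Source | Targets | Cone | Closer point |
|---|---|---|---|
| $a$ | $b,g'$ | $[0,\theta)$ | $c$ |
| $g$ | $b,g'$ | $[0,\theta)$ | $a$ |
| $a$ or $g$ | $u,w$ | $[-\theta,0)$ | $f$ |
| $u$ | $a,g$ | $[\pi-\theta,\pi)$ | $w$ |
| $w$ | $a,g$ | $[\pi-\theta,\pi)$ | $w'$ |
| $c$ | $b$ | vertical, upward | $g'$ |
| $b$ | $c$ | vertical, downward | $u$ |

Rows three and four use (7), which places $w$ to the left of $u$. For row five, note that $w'-w=te^{i(\pi-\omega)}+2\delta+2i\eta$. Its length is $t-2\delta\cos\omega+o(\delta)<t-\delta$. In the last two rows, the horizontal offset from the source is $\mu^2/2-\delta$ for the target and $\mu^2/2-2\delta$ for the closer point. Their heights agree up to $O(\eta)$, and both directions are within $\theta/2$ of vertical.

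Let $A=\{a,g\}$ and $B=\{b,g'\}$. By the table and its mirror image, the graph has no edge between $A$ and $B\cup\{u,w\}$, and none between $B$ and $\{u',w'\}$. Moreover, $bc$ and $ac'$ are not edges.

**Path lengths.** We measure lengths in the limit $\eta,\delta\to0$ and $\omega\to\theta$. There,
$$|cg'|=|ub|=|cb|=\mu,\qquad |g'b|=|cu|=\mu^2,\qquad |ww'|=t,\qquad |wb|=ts\ge\mu.$$
A path from $a$ to $b$ through $f$ or $f'$ has length at least $|af|+|fb|=t+2ts\ge t+2\mu$.

Any other path has a subpath from $A$ to $B$ with no inner vertex in $A\cup B$. Let $v_1$ and $v_2$ be its first and last inner vertices. Then $v_1\in\{c,c',u',w'\}$ and $v_2\in\{c,c',u,w\}$.

Suppose that $v_1=c$. The path has length at least $1$ up to $c$, and we claim that the rest has length at least $\mu+\mu^2$.

- If $v_2=c$, the path continues through $g'$, and $|cg'|+|g'b|=\mu+\mu^2$.
- If $v_2\in\{u,w\}$, then $|cv_2|+|v_2b|\ge\mu^2+\mu$.
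- If $v_2=c'$, then $|v_2b|=1>\mu+\mu^2$.

The case $v_2=c'$ with arbitrary $v_1$ is symmetric. In the remaining case, $v_1\in\{c',u',w'\}$ and $v_2\in\{c,u,w\}$, so
$$|av_1|+|v_1v_2|+|v_2b|\ge\mu+t+\mu.$$
By (8), every path has limiting length at least $V_k$. ∎

For example, $\rho(Y_{10})\ge1.66$, whereas $\rho(\Theta_{10})\approx1.618$.

## 4 Spanning ratio of $Y_{4m+4}$

In this section $4$ divides $k$, so the vertical direction is a cone boundary. Put
$$U_k=1+2\tan(\theta/2)+2\tan^2(\theta/2)=1+\theta+\frac{\theta^2}2+\frac{\theta^3}{12}+O(\theta^4),\qquad \kappa=\frac{\theta^3}8 .$$

**Theorem 6.** *For all sufficiently large $k\equiv0\pmod4$, we have $\rho(Y_k)\le U_k-\theta^4<\rho(\Theta_k)$.*

The proof applies the following lemma on both sides of the segment $ab$. We prove the lemma in Section 5.2.

**Lemma 7.** *Suppose that $\tau\ge U_k-\theta^4$. Let $a=0$ and $b=e^{i\phi}$ satisfy $D(a,b)=0$ and $\theta/2\le\phi\le\theta+O(\theta^4)$. Let $a\to c$ be an edge in the cone $(0,\theta)$ with $r=|c|\le1+O(\theta^4)$. Assume that every $q\in S$ with $0<y_q<y_b$ and $|qb|\le1/4$ satisfies $|q|\ge r-O(\theta^4)$. Then:*

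*(a) $r=1+O(\theta^4)$ and $\phi=\theta+O(\theta^4)$;*

*(b) no point of $S$ lies within distance $\kappa/2$ of $b-i\kappa$;*

*(c) some $q\in S$ satisfies $q=b+i\kappa+O(\theta^4)$.*

*Proof of Theorem 6.* The second inequality is the lower bound of [5]. For the first, suppose that $\tau>U_k-\theta^4$.

By (3), Lemma 7 applies to the configuration of Section 2. The point $q$ of part (c) satisfies $\theta<\arg q<2\theta$ and $|q|=1+O(\theta^4)$. So $a$ has an edge $a\to f$ in the cone $(\theta,2\theta)$ with $|f|\le1+O(\theta^4)$.

Reflect the plane in the line through $a$ with direction $\theta$. Now $f$ lies in the cone $(0,\theta)$, and $b$ has argument $\theta+O(\theta^4)$. Every point with $0<y<y_b$ within distance $1/4$ of $b$ lies in the cone of $f$ or in the cone of $c$. If it belongs to $S$, its distance from $a$ is therefore at least $\min(|f|,r)\ge|f|-O(\theta^4)$.

Thus Lemma 7 applies again, with $f$ in place of $c$. But the reflection has moved $q$ to $b-i\kappa+O(\theta^4)$, which contradicts part (b). ∎

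**Corollary 8.** *For $k\equiv0\pmod4$, we have $\rho(Y_k)=1+\theta+\theta^2/2+O(\theta^3)$. Moreover, $\rho(Y_{4m+2})>\rho(Y_{4m})$ for all large $m$.*

*Proof.* The first claim combines Theorem 6 with the lower bound of [2]. For the second, let $\theta=2\pi/(4m+2)$. The cones of $Y_{4m}$ have angle $\theta+\theta^2/\pi+O(\theta^3)$. Hence $\rho(Y_{4m})=1+\theta+(\frac12+\frac1\pi)\theta^2+O(\theta^3)$, which is less than $V_{4m+2}$. ∎

## 5 Deferred proofs

### 5.1 Proof of Lemma 4

By (5), $p(w,b)\le\tau|wu|+p(u,b)\le\theta+O(\theta^3)$. Since $p(a,b)=\tau>V_k$, we have
$$p(a,w)\ge1+\theta^2-O(\theta^3).\tag{9}$$

Run the walk between $a$ and $w$. If it never rises above the $x$-axis, Lemma 2(c) gives $p(a,w)\le x_w+O(\theta^3)$, contrary to (9). So let $g\to h$ be its first step with $y_h>0$.

Both $a$ and $h$ lie in $g+(\pi-\theta,\pi)$. Hence $x_g>0$, $|gh|\le|g|\le|w|$ and $|h|<|g|$. By Lemma 2(a),
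$$p(w,h)\le(x_w-x_g)+|g|+O(\theta^3)=1-\theta^2+O(\theta^3).\tag{10}$$

It remains to show that $y_h>y_b$. Suppose not. Since $|h|<|w|<r$, (3) gives $\arg h>\theta$ and $|hb|\ge r'$. The latter implies
$$2x_h\cos\phi+2y_h\sin\phi\le|h|^2+2(1-r').\tag{11}$$
From $|gh|\le|g|$ we get $|h|^2\le2\langle g,h\rangle\le2x_gx_h$. So $x_h>0$. As $x_g\le|w|<\cos\phi$, we also get $|h|^2\le2x_h\cos\phi$.

Now (11) gives $y_h\sin\phi\le1-r'$, and so $y_h\le\theta^2+O(\theta^3)$ by (6). Then $x_h<y_h/\tan\theta=O(\theta)$. A second use of (11) gives $2x_h\cos\phi\le O(\theta)x_h+O(\theta^3)$, so $x_h=O(\theta^3)$.

Therefore $p(a,h)\le\tau|h|\le\theta^2+O(\theta^3)$. Together with (10), this gives $p(a,w)\le1+O(\theta^3)$, contrary to (9). ∎

### 5.2 Proof of Lemma 7

By Lemma 1, the numbers $1-r$, $\theta-\phi$ and $\psi=\arg c$ are $O(\theta^2)$. Below, $K$ is a sufficiently large absolute constant.

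**The vertical walk.** Run the vertical walk between $c$ and $b$ that drifts to the left. By Lemma 2(b), a new position to the left of both pointers lies in the strip $0<y<y_b$. By hypothesis, its $x$-coordinate is at least $r-\theta^2/2-O(\theta^3)$. So the width of the walk is at most $\max(\theta^2/2,\,1-r)+O(\theta^3)$.

Let $\Lambda$ be the final difference in $x$-coordinates. Lemma 2(c) gives
$$\tau\le1+\theta-(1-r)-(\theta-\phi)-\psi+\Lambda+O(\theta^3).$$
Since $\tau\ge1+\theta+\theta^2/2$, it follows that $1-r$, $\theta-\phi$ and $\psi$ are $O(\theta^3)$, and that $\Lambda=\theta^2/2+O(\theta^3)$.

Thus the pointer that starts at $c$ keeps $x$-coordinate $1+O(\theta^3)$, and $b$ never moves. By Lemma 2(a), every position $q$ of the moving pointer satisfies
$$p(a,q)\le r+y_q+O(\theta^4),\qquad\text{and so}\qquad p(q,b)\ge(y_b-y_q)+\theta^2/2-O(\theta^3).\tag{12}$$

We claim that no position $q$ has $K\theta^2\le y_q\le y_b-K\theta^3$.

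First suppose that $Z=y_b-y_q$ lies in $[K\theta^3,\theta/4]$. For fixed $x_q$, the quantity $\tau|qb|-Z$ is convex in $Z$. Its values at the two ends of the interval are $\theta^2/2-K\theta^3+O(\theta^3)$ and $\theta^2/4+O(\theta^3)$. This contradicts (12).

Next suppose that $\lambda=y_q$ lies in $[K\theta^2,4\theta/5]$. Use the coordinates $X+iY=(x+iy)e^{-i\theta}$. Up to $O(\theta^3)$, they are $(1,0)$ at $b$ and $(1-\theta^2/2+\lambda\theta,\ \lambda-\theta)$ at $q$. Run the walk between $q$ and $b$ along the $Y$-axis, drifting toward smaller $X$.

Each step changes $X$ by $O(\theta^2)$. A new position with smaller $X$ than both pointers has $Y$ between theirs. By induction along the walk, it lies in the strip $0<y<y_b$, so the hypothesis gives $X\ge1-(\theta-\lambda)^2/2-O(\theta^3)$. The walk therefore has width at most $\max(\lambda,\theta-\lambda)^2/2+O(\theta^3)$. By Lemma 2(c), this again contradicts (12). The claim follows.

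Let $z\to e$ be the last edge of the vertical walk. The cone $(\pi/2,\pi/2+\theta)$ of $z$ contains $b$, and that of $e$ does not. Hence $y_b-y_z\ge\theta/2-O(\theta^2)$ and $y_b-y_e\le\theta/2+O(\theta^2)$. By the claim, $y_z=O(\theta^2)$ and $y_e\ge y_b-O(\theta^3)$. Since $|ze|\le|zb|$,
$$y_e\le y_b+\kappa+O(\theta^4).\tag{13}$$

Now let $v\in S$ satisfy $y_v=y_b+O(\theta^3)$ and $x_v=x_b+\zeta$, where $-O(\theta^3)\le\zeta\le x_e-x_b$. Then $v$ lies in the same cone of $z$ as $e$. So $|zv|\ge|ze|\ge y_e-y_z$, which yields
$$y_v\ge y_e-\frac{(\theta^2/2-\zeta)^2}{2\theta}-O(\theta^4).\tag{14}$$

**The horizontal walk.** Run the horizontal walk between $b$ and $e$ that drifts downward. By Lemma 2(b) and (14), it stays above height $y_e-\kappa-O(\theta^4)$. Its final difference in heights, $\Lambda'$, therefore satisfies
$$y_e+\Lambda'\le\max(y_b,y_e)+\kappa+O(\theta^4).$$
Using (12), Lemma 2(c), the bound $x_e\le r$, and (13), we obtain
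$$
\begin{aligned}
\tau&\le r+y_e+(x_e-x_b)+\Lambda'+O(\theta^4)\\
&\le2r-\cos\phi+\sin\phi+2\kappa+O(\theta^4)\\
&\le U_k+O(\theta^4).
\end{aligned}
$$
Since $\tau\ge U_k-\theta^4$, each of these inequalities is tight up to $O(\theta^4)$. This proves (a) and gives
$$y_e=y_b+\kappa+O(\theta^4),\qquad \Lambda'=\kappa+O(\theta^4).$$
For $\zeta=O(\theta^3)$, inequality (14) now reads $y_v\ge y_b-O(\theta^4)$. This proves (b).

**The last point.** By the value of $\Lambda'$, the pointer that starts at $e$ keeps height $y_e-O(\theta^4)$, and $b$ never moves. Let $q$ be the final position of the moving pointer, and put $\xi=x_q-x_b$. As in the proof of Lemma 2,
$$-O(\theta^4)\le\xi\le\theta^2/8+O(\theta^3).$$
We have $p(e,q)\le x_e-x_q+O(\theta^4)$, so the tightness above gives
$$p(q,b)\ge\xi+\kappa-O(\theta^4).\tag{15}$$

Suppose that $K\theta^4\le\xi\le\theta^2/16$. For fixed $y_q$, the quantity $\tau|qb|-\xi$ is convex in $\xi$. Its values at the two ends of this interval are $\kappa-K\theta^4+O(\theta^4)$ and $\kappa/2+O(\theta^4)$. This contradicts (15).

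Suppose that $\xi>\theta^2/16$. Run the walk between $b$ and $q$ along the direction $\theta$, drifting downward, and measure heights from the line through $b$ in that direction. The height of $q$ is $\kappa-\theta\xi+O(\theta^4)$.

A new position $v$ below both pointers has $x_v=x_b+\zeta$ with $-O(\theta^4)\le\zeta\le\xi+O(\theta^4)$. By (14), $y_v-y_b\ge\theta\zeta/3-O(\theta^4)$. So the height of $v$ is at least $-2\theta\xi/3-O(\theta^4)$, and the walk has width at most $\kappa-\theta\xi/3+O(\theta^4)$. Lemma 2(c) gives $p(q,b)\le\xi+\kappa-\theta^3/48+O(\theta^4)$, which contradicts (15).

Hence $\xi=O(\theta^4)$, which proves (c). ∎

## 6 Conclusion

The table summarizes the spanning ratios for large even $k$. The entries for $\Theta_k$ are from [5].

| $k$ | $\rho(Y_k)$ | $\rho(\Theta_k)$ | Better graph |
|---|---|---|---|
| $4m+2$ | exactly $1+\mu+\mu^2$ | exactly $1+s$ | $\Theta_k$ (for all $k\ge10$) |
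| $4m+4$ | between $1+s(1+\tan(\theta/2))$ and $U_k-\theta^4$ | at least $U_k$ | $Y_k$ |

Bose et al. [5] found that a $\Theta$-graph can become worse in passing from $4m+2$ to $4m+4$ cones. By Corollary 8, Yao graphs become worse at the other step, from $4m$ to $4m+2$ cones.

Our upper bounds require $k$ to exceed an absolute constant, which we have not computed. We do not know whether $\rho(Y_k)=V_k$ holds all the way down to $k=10$. For $k\equiv0\pmod4$, a gap of about $\theta^3/8$ remains. Finally, we do not settle the conjecture that $\rho(Y_6)=2$. Our formula gives $V_6\approx1.79$, so the configuration that separates $Y_k$ from $\Theta_k$ for $k=10,14,\dots$ does not refute it.
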